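\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Reduced}{\mathtt{Red}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\SO}{SO}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title{Automata and the asymptotic Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be any Coxeter group of finite rank, and let $J$ be Lusztig's
asymptotic ring, with basis $\{t_{w}\}$.  We show that multiplication
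by $t_{z}$ on the two-sided cell of $z$ is computed by a finite state
automaton.  Hence every one-sided Kazhdan--Lusztig cell is cut out of
its two-sided cell by finitely many walls, and in an affine Weyl group
a single automaton computes the $W$-graphs of all the cells.  The last
statement fails in general: we construct a left cell whose $W$-graph
has unbounded weights, and has a vertex whose neighbors form a
non-regular language.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{}
Let $W$ be a Coxeter group with finite generating set $S$.  A
Kazhdan--Lusztig cell \cite{kl} is a subset of $W$ that carries two
algebraic structures.  Each left cell is the vertex set of a
\emph{$W$-graph}, which describes a representation of the Hecke
algebra.  Each two-sided cell indexes a basis $\{t_{w}\}$ of a summand
of Lusztig's \emph{asymptotic ring} $J$ \cite{cellsII,lusztig}.  When
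$W$ is infinite both structures are usually infinite, and both are
defined through Kazhdan--Lusztig polynomials of arbitrarily long
elements.

\subsection{}
This paper asks how much of this information fits in a finite machine.
For the underlying sets the question is due to Casselman.  He
conjectured that for every cell $C$, the language $\Reduced (C)$ of
reduced expressions of elements of $C$ is regular.  Gunnells
\cite{gunnells} proved this for affine Weyl groups.  Using work of Du,
he showed that each cell is a union of regions of a finite arrangement
$\sH_{N}$, and that these regions are the states of an automaton.  See
\cite{bgs} for planar hyperbolic groups, and \cite{glp} for a related
question about one-dimensional representations.  Gunnells also observed
that in other groups a left cell can be bounded by infinitely many
walls, so that no finite arrangement will do.

We consider the algebraic structures as well as the sets.  A model is
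provided by the lowest two-sided cell of an affine Weyl group, where
multiplication in $J$ amounts to decomposing tensor products
$V_{\lambda}\otimes V_{\mu}$ for a complex semisimple group.  For fixed
$\lambda$, the summands $V_{\mu +\nu}$ involve only finitely many
shifts $\nu$, and their multiplicities depend only on the position of
$\mu$ relative to finitely many hyperplanes.  Our main result is that
every cell of every Coxeter group behaves in this way.

To state it, let $\ba$ be Lusztig's function, and let $\sH_{N}$ be the
finite set of $N$-small roots (\S\ref{ss:walls}).  For affine Weyl
groups these give the arrangements of \cite{gunnells}.  In general they
divide $W$ into finitely many \emph{regions}, which are again the
states of an automaton $\sA_{N}$.

\begin{theorem}\label{thm:main}
Let $z\in W$.  There are an integer $N$, a finite set $G\subset W$, and
integers $m_{g} (R)$, indexed by $g\in G$ and the regions $R$ of
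$\sH_{N}$, such that
\[
t_{z}t_{y} = \sum_{g\in G} m_{g} (R)\, t_{gy}
\]
for every region $R$ and every $y\in R$ with $\ba (y)\leq \ba (z)$.
\end{theorem}

The inequality holds on the two-sided cell of $z$, and off this cell
$t_{z}t_{y}=0$.  So for any $y$ in the cell, one finds $t_{z}t_{y}$ by
feeding a reduced expression for $y$ to $\sA_{N}$ and looking up the
final state in a finite table.

\subsection{}
The theorem has consequences for both cells and $W$-graphs.
\begin{enumerate}
\item In any Coxeter group, each one-sided cell is the intersection of
its two-sided cell with a finite union of regions.  Thus Casselman's
conjecture reduces to the case of two-sided cells.  Moreover each
one-sided cell has finitely many connected components (Corollary
\ref{cor:cells}).
\item If a two-sided cell contains finitely many one-sided cells, then
its $W$-graph is given by a finite table as in Theorem \ref{thm:main}
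(Theorem \ref{thm:wgraph}).  In particular, for affine Weyl groups the
automata of \cite{gunnells} determine all the weighted edges inside the
cells (Corollary \ref{cor:affine}).
\end{enumerate}
We also show that the hypothesis in (2) cannot be dropped, even for
virtually free groups (Theorem \ref{thm:counter}).  Thus $J$ is
strictly better behaved than the $W$-graphs from which it is built.

All these results are unconditional for equal parameters.  The proofs
of Theorem \ref{thm:main} and of (1), (2) make no direct use of
positivity, and they apply to every weight function for which Lusztig's
conjectures P1--P15 hold.  We do not prove P1--P15 in any new case, and
we do not prove Casselman's conjecture for two-sided cells.

\subsection{}
The proof of Theorem \ref{thm:main} has two steps.  First, an element
of the Hecke algebra that preserves the standard $\Z [v^{-1}]$-lattice
has a limit as $v\to \infty$, which we call its \emph{symbol}, and
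every symbol is computed by some $\sA_{N}$.  Second, on the elements
$y$ with $\ba (y)\leq \ba (z)$, multiplication by $t_{z}$ agrees with a
symbol (Theorem \ref{thm:lift}).  The difficulty in the second step is
that the obvious candidate $v^{-\ba (z)}C_{z}$ can be unbounded on
infinitely many cells with larger $\ba$-value.  A compactness argument
shows that finitely many corrections remove all of this growth.

Realizing $J$ in a \emph{completion} of an affine Hecke algebra goes
back to Lusztig \cite{cellsII}; see also \cite{bk}.  The point here is
that no completion is needed.  Leading coefficients of the operators
$T_{w}$ are a familiar tool, for instance in \cite{geck,hx}.  We rely
on the boundedness of $\ba$, proved by Chen--Hu \cite{ch} and with the
sharp constant in \cite{hx}, and on a theorem of
Dyer--Fishel--Hohlweg--Mark \cite{dfhm} about the regions of $\sH_{N}$.

\section{Background}\label{s:background}

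\subsection{}
Our reference for Hecke algebras is \cite{lusztig}.  Let $\ell$ be the
length function of $W$, and let $L\colon W\rightarrow \Z$ be a weight
function with $L (s)>0$ for $s\in S$.  The case of \emph{equal
parameters} is $L=\ell$.  Put $A=\Z [v,v^{-1}]$ and
$\xi_{s}=v^{L (s)}-v^{-L (s)}$.  The Hecke algebra $H$ has $A$-basis
$\{T_{w}\}$, with
\begin{equation}\label{eqn:hecke}
T_{s}T_{y} = \begin{cases}
T_{sy}& sy>y,\\
T_{sy}+\xi_{s}T_{y}& sy<y.
\end{cases}
\end{equation}
Let $h\mapsto h^{*}$ be the $A$-linear anti-involution with
$T_{w}^{*}=T_{w^{-1}}$.  By \eqref{eqn:hecke}, left multiplication by
$T_{s}$ has a symmetric matrix in the basis $\{T_{w}\}$.  Hence the
matrix of $h^{*}$ is the transpose of the matrix of $h$.

Let $\Lambda$ be the $\Z [v^{-1}]$-span of the $T_{w}$.  The
Kazhdan--Lusztig element $C_{w}=\sum_{y\leq w}p_{y,w}T_{y}$ is the
unique bar-invariant element of $T_{w}+v^{-1}\Lambda$.  The $C_{w}$
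form a $\Z [v^{-1}]$-basis of $\Lambda$.  Write
\[
C_{z}C_{y}=\sum_{x}h_{z,y,x}C_{x}.
\]
The preorder $\leq_{L}$ is generated by the relations $x\leq_{L}y$
whenever $h_{z,y,x}\neq 0$ for some $z$.  The preorder $\leq_{R}$ is
defined using right multiplication, and $\leq_{LR}$ is generated by
both.  The classes of the associated equivalence relations $\sim_{L}$,
$\sim_{R}$, $\sim_{LR}$ are the left, right, and two-sided cells.
Inversion exchanges left and right cells.

We say that $x$ is a \emph{prefix} of $y$ if $y=xu$ with
$\ell (y)=\ell (x)+\ell (u)$.  In this case $y\leq_{R}x$ and
$y\leq_{L}u$.

\subsection{}\label{ss:facts}
Put $\ba (x)=\max_{z,y}\deg h_{z,y,x}$.  This function is bounded on
$W$ \cite{ch}.  Let $\gamma_{z,y,x^{-1}}$ be the coefficient of
$v^{\ba (x)}$ in $h_{z,y,x}$.  The ring $J$ is the free abelian group
on $\{t_{w}\mid w\in W\}$, with product
\[
t_{z}t_{y}=\sum_{x}\gamma_{z,y,x^{-1}}t_{x}.
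\]
As an abelian group we identify $J$ with $\Lambda /v^{-1}\Lambda$, so
that $t_{w}$ is the common image of $T_{w}$ and $C_{w}$.

\emph{We assume throughout that the properties P1--P15 of
\cite[14.2]{lusztig} hold.}  For equal parameters this is a theorem, by
\cite[Ch.~15]{lusztig} together with \cite{ew,ch}.  For other known
cases see \cite[Ch.~16]{lusztig} and \cite{geck,gx,xie}.  We use the
following consequences.
\begin{enumerate}
\item[(a)] If $x\leq_{LR}y$, then $\ba (x)\geq \ba (y)$ (P4).  Hence
the span $H_{>k}$ of the $C_{x}$ with $\ba (x)>k$ is a two-sided ideal.
\item[(b)] If $x\leq_{L}y$ and $\ba (x)=\ba (y)$, then $x\sim_{L}y$.
The same holds with $R$ in place of $L$ (P9, P10).
\item[(c)] If $\gamma_{z,y,x^{-1}}\neq 0$, then $x\sim_{L}y$,
$x\sim_{R}z$, and $z\sim_{L}y^{-1}$ (P8).
\item[(d)] Each right cell $C$ contains an element $d=d^{-1}$, with a
sign $n_{d}$, such that $n_{d}t_{d}t_{y}$ equals $t_{y}$ for $y\in C$
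and equals $0$ otherwise (P2, P5--P8, P13).
\item[(e)] With $C$ and $d$ as in (d), let $y\in C$ and
$\ba (x)=\ba (y)$.  Then for all $w\in W$,
\[
h_{w,y,x}=n_{d}\sum_{z}h_{w,d,z}\,\gamma_{z,y,x^{-1}}.
\]
This comes from comparing coefficients of $v^{\ba (x)}$ in P15;
cf.~\cite[18.9, 18.10]{lusztig}.
\end{enumerate}
We write $W_{>k}=\{x\mid \ba (x)>k\}$, and define $W_{\leq k}$
similarly.

\subsection{}\label{ss:walls}
Finally we discuss walls.  Let $\Phi^{+}$ be the positive roots of the
geometric representation, and let $\alpha_{s}$, $s\in S$, be the simple
roots.  Put
\[
\Inv (y)=\{\beta \in \Phi^{+}\mid y^{-1}\beta <0\}.
\]
Then $x$ is a prefix of $y$ if and only if $\Inv (x)\subset \Inv (y)$.
A positive root $\beta$ \emph{dominates} a positive root $\beta'$ if
every set $\Inv (y)$ containing $\beta$ contains $\beta'$.  Let
$\sH_{N}$ be the set of positive roots that dominate at most $N$
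positive roots other than themselves.  These sets increase with $N$,
contain the simple roots, and exhaust $\Phi^{+}$.  Each is finite, by
Brink--Howlett \cite{bh} for $N=0$ and by Fu \cite{fu} in general.

Put $\Inv_{N} (y)=\Inv (y)\cap \sH_{N}$.  The \emph{regions} of
$\sH_{N}$ are the nonempty fibers of $\Inv_{N}$.  There are finitely
many, and each is a union of regions of $\sH_{N+1}$.

\begin{theorem}\label{thm:gate}
\emph{\cite{dfhm}} Every region $R$ of $\sH_{N}$ contains an element
that is a prefix of all elements of $R$.
\end{theorem}

We call this element the \emph{gate} of $R$.  In the language of
\cite{dfhm}, the gates are the $N$-low elements.

\section{The automata}\label{s:automata}

\subsection{}
Our automata read words from right to left.  This is harmless, since
regular languages are closed under reversal.  The following result is
known \cite{dh,hnw}; for affine Weyl groups it is due to
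Gunnells \cite{gunnells}.

\begin{proposition}\label{prop:automaton}
There is a finite state automaton $\sA_{N}$, with the regions of
$\sH_{N}$ as states, that accepts exactly the reduced expressions.
After reading a reduced expression for $y$, it occupies the region
containing $y$.
\end{proposition}

\begin{proof}
We have $sy>y$ if and only if $\alpha_{s}\notin \Inv_{N} (y)$, and in
that case $\Inv (sy)=\{\alpha_{s}\}\cup s\Inv (y)$.  Let
$\beta \in \Inv (y)$.  Any root $\beta'$ dominated by $\beta$ lies in
$\Inv (y)$, so $\beta'\neq \alpha_{s}$.  Hence $s\beta'$ is positive
and is dominated by $s\beta$.  It follows that $s\beta \in \sH_{N}$
implies $\beta \in \sH_{N}$, and so
\[
\Inv_{N} (sy)=\{\alpha_{s}\}\cup \bigl(s\Inv_{N} (y)\cap \sH_{N}\bigr).
\]
This formula defines the transition function.  The initial state is the
region of the identity, and all states accept.
\end{proof}

\begin{definition}
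A function on $W$ is \emph{local} if for some $N$ it is constant on
each region of $\sH_{N}$.  A subset of $W$ is \emph{polyhedral} if its
characteristic function is local.
\end{definition}

A local function takes finitely many values.  By Proposition
\ref{prop:automaton}, $\Reduced (U)$ is regular for every polyhedral
set $U$.  Note also that if $f$ is local and $g\in W$, then
$y\mapsto f (gy)$ is local.  Indeed, for $\beta \in \Phi^{+}$ write
$g^{-1}\beta =\pm \beta'$ with $\beta'\in \Phi^{+}$; then whether
$\beta \in \Inv (gy)$ is determined by whether $\beta'\in \Inv (y)$.

\begin{lemma}\label{lem:local}
For each $h\in H$ there are a finite set $G\subset W$ and local
functions $c_{g}\colon W\rightarrow A$, $g\in G$, such that
$hT_{y}=\sum_{g\in G}c_{g} (y)T_{gy}$ for all $y\in W$.
\end{lemma}

\begin{proof}
This holds for $h=1$, and for $h=T_{s}$ by \eqref{eqn:hecke}.  The
property is preserved by $A$-linear combinations.  It is also preserved
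by products, since
\[
hh'T_{y}=\sum_{g,g'}c_{g} (g'y)\,c'_{g'} (y)\,T_{gg'y}. \qedhere
\]
\end{proof}

\subsection{}
Since the functions $c_{g}$ take finitely many values, for each
$h\in H$ we have $h\Lambda \subset v^{n}\Lambda$ for some integer $n$.

\begin{definition}
An element $h\in H$ is \emph{bounded} if $h\Lambda \subset \Lambda$.
Its \emph{symbol} $\sigma (h)$ is the endomorphism of
$J=\Lambda /v^{-1}\Lambda$ induced by left multiplication by $h$.
\end{definition}

The bounded elements form a ring, on which $\sigma$ is a homomorphism.
If $h$ is bounded then so is $h^{*}$, and $\sigma (h^{*})$ is the
transpose of $\sigma (h)$.  The coefficient of $t_{x}$ in
$\sigma (h)t_{y}$ is the constant term of the coefficient of $C_{x}$ in
$hC_{y}$.

\begin{lemma}\label{lem:symbol}
Let $h$ be bounded.
\begin{enumerate}
\item There are a finite set $G\subset W$ and local functions
$m_{g}\colon W\rightarrow \Z$ such that
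$\sigma (h)t_{y}=\sum_{g\in G}m_{g} (y)t_{gy}$ for all $y$.
\item The following sets are polyhedral: the set of $y$ with
$\sigma (h)t_{y}=0$; the set of $y$ with $\sigma (h)t_{y}=t_{y}$; and
the set of $x$ such that $t_{x}$ occurs in $\sigma (h)t_{y}$ for some
$y$.
\item If $t_{x}$ occurs in $\sigma (h)t_{y}$, then $x\sim_{L}y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take constant terms in Lemma \ref{lem:local}.  The first two
sets in (2) are defined by conditions on the values $m_{g} (y)$.  The
third consists of those $x$ with $m_{g} (g^{-1}x)\neq 0$ for some
$g\in G$.  So all three are polyhedral.

In (3), $C_{x}$ occurs in $hC_{y}$, so $x\leq_{L}y$.  But $t_{y}$
occurs in $\sigma (h^{*})t_{x}$, so also $y\leq_{L}x$.
\end{proof}

\section{The asymptotic ring and automata}\label{s:ring}

\subsection{}
In this section we prove Theorem \ref{thm:main}.  We descend through
the values of $\ba$.  At each value we attach to every right cell a
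bounded element whose symbol projects onto a polyhedral set containing
the cell.  These elements are then used to remove unbounded terms at
smaller values.  There may be infinitely many right cells, and the
following lemma ensures that we need only finitely many at a time.

\begin{lemma}\label{lem:compact}
Fix $k$.  Suppose that for each right cell $C\subset W_{>k}$ we are
given a polyhedral set $U_{C}\supset C$.  Then every polyhedral subset
$U$ of $W_{>k}$ is contained in the union of finitely many $U_{C}$.
\end{lemma}

\begin{proof}
Call a subset of $W$ \emph{bad} if no finite union of the $U_{C}$
contains it, and suppose $U$ is bad.  For some $M$, the set $U$ is a
finite union of regions of $\sH_{M}$, and one of these must be bad.
Any bad region of $\sH_{N}$ contains a bad region of $\sH_{N+1}$.  We
therefore obtain a chain
\[
U\supset R_{M}\supset R_{M+1}\supset \dotsb ,
\]
where $R_{N}$ is a bad region of $\sH_{N}$.

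Let $x_{N}$ be the gate of $R_{N}$.  Since $x_{N+1}\in R_{N}$, the
element $x_{N}$ is a prefix of $x_{N+1}$, and so
$x_{N+1}\leq_{R}x_{N}$.  By \S\ref{ss:facts}(a) the sequence
$\ba (x_{N})$ is nondecreasing.  As $\ba$ is bounded, this sequence is
eventually constant.  By \S\ref{ss:facts}(b), the $x_{N}$ eventually
lie in a single right cell $C$.  Moreover $C\subset W_{>k}$, because
$x_{N}\in U$.

Now take $N$ so large that $x_{N}\in C$ and $U_{C}$ is a union of
regions of $\sH_{N}$.  Then $U_{C}$ contains $x_{N}$, and hence
contains $R_{N}$.  This contradicts the choice of $R_{N}$.
\end{proof}

For $U\subset W$, let $P_{U}$ be the endomorphism of $J$ that fixes
$t_{y}$ for $y\in U$ and kills $t_{y}$ for $y\notin U$.

\begin{theorem}\label{thm:lift}
Let $k\geq 0$ be an integer.
\begin{enumerate}
\item For each $z$ with $\ba (z)=k$ there is a bounded element
\[
\theta_{z}\in v^{-k}C_{z}+H_{>k}.
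\]
It satisfies $\sigma (\theta_{z})t_{y}=t_{z}t_{y}$ for all
$y\in W_{\leq k}$.
\item For each right cell $C$ with $\ba (C)=k$ there are a bounded
element $e_{C}\in H_{>k-1}$ and a polyhedral set $U_{C}$ such that
\[
\sigma (e_{C})=P_{U_{C}}\quad \text{and}\quad U_{C}\cap W_{\leq k}=C.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We use descending induction on $k$.  Both statements are vacuous for
large $k$, so we may assume that (2) holds for all right cells in
$W_{>k}$.  We first claim:
\begin{quote}
$(*)$ For each polyhedral set $U\subset W_{>k}$ there is a bounded
element $\pi \in 1+H_{>k}$ with $\sigma (\pi )=P_{V}$, where $V$
contains $W_{\leq k}$ and is disjoint from $U$.
\end{quote}
Indeed, by Lemma \ref{lem:compact} there are right cells
$C_{1},\dotsc ,C_{r}\subset W_{>k}$ such that the sets $U_{C_{i}}$
cover $U$.  By (2), each $U_{C_{i}}$ lies in $W_{>k}$, and each
$e_{C_{i}}$ lies in $H_{>k}$.  So we may take
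\[
\pi =(1-e_{C_{1}})\dotsb (1-e_{C_{r}}),
\]
with $V$ the complement of the union of the $U_{C_{i}}$.

Now let $\ba (z)=k$, and let $h$ be any element of
$v^{-k}C_{z}+H_{>k}$.  Since $H_{>k}$ is an ideal, for all
$x\in W_{\leq k}$ and $y\in W$ we have
\begin{equation}\label{eqn:coeff}
\text{(coefficient of $C_{x}$ in $hC_{y}$)}
= v^{-k}h_{z,y,x}\in \Z [v^{-1}].
\end{equation}
Here we have used $\deg h_{z,y,x}\leq \ba (x)\leq k$.

Suppose $h\Lambda \subset v^{n}\Lambda$ with $n>0$, so that $v^{-n}h$
is bounded.  Let $U$ be the set of $x$ such that $t_{x}$ occurs in
$\sigma (v^{-n}h)t_{y}$ for some $y$.  This set is polyhedral by Lemma
\ref{lem:symbol}(2), and it lies in $W_{>k}$ by \eqref{eqn:coeff}.
Choose $\pi$ for $U$ as in $(*)$.  Then
$\sigma (\pi )\sigma (v^{-n}h)=0$, which means that
\[
\pi h\Lambda \subset v^{n-1}\Lambda .
\]
Furthermore $\pi h$ still lies in $v^{-k}C_{z}+H_{>k}$.  Starting with
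$h=v^{-k}C_{z}$ and repeating this step, we reach a bounded element
$\theta_{z}$.

Next we compute $\sigma (\theta_{z})t_{y}$ for $y\in W_{\leq k}$.  By
Lemma \ref{lem:symbol}(3) and \S\ref{ss:facts}(c), both this element
and $t_{z}t_{y}$ involve only those $t_{x}$ with $x\sim_{L}y$.  Such
$x$ lie in $W_{\leq k}$.  By \eqref{eqn:coeff}, the coefficient of
$t_{x}$ in $\sigma (\theta_{z})t_{y}$ is the coefficient of $v^{k}$ in
$h_{z,y,x}$.  If $\ba (x)=k$, this is $\gamma_{z,y,x^{-1}}$ by
definition.  If $\ba (x)<k$, then $h_{z,y,x}=0$ by
\S\ref{ss:facts}(a), and both coefficients vanish.  This proves (1).

Finally let $C$ be a right cell with $\ba (C)=k$.  Take $d$ as in
\S\ref{ss:facts}(d), and put $e=n_{d}\theta_{d}\in H_{>k-1}$.  By (1),
$\sigma (e)$ fixes $t_{y}$ for $y\in C$, and kills $t_{y}$ for all
other $y\in W_{\leq k}$.  Hence the set
\[
U=\{y\mid \sigma (e)t_{y}\neq 0 \text{ and } \sigma (e)t_{y}\neq t_{y}\}
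\]
lies in $W_{>k}$.  It is polyhedral by Lemma \ref{lem:symbol}(2).
Choose $\pi$ for $U$ as in $(*)$, and put $e_{C}=e\pi$.  Then
$\sigma (e_{C})$ either fixes or kills each $t_{y}$, and it agrees with
$\sigma (e)$ on $t_{y}$ for $y\in W_{\leq k}$.  So
$\sigma (e_{C})=P_{U_{C}}$ for a set $U_{C}$ with
$U_{C}\cap W_{\leq k}=C$.  This set is polyhedral by Lemma
\ref{lem:symbol}(2), which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:symbol}(1) to the element $\theta_{z}$ of Theorem
\ref{thm:lift}(1), and take $N$ so large that every $m_{g}$ is constant
on the regions of $\sH_{N}$.
\end{proof}

\subsection{}
We now turn to the cells themselves.  We regard a right cell as an
induced subgraph of the Cayley graph in which $y$ is joined to $ys$ for
$s\in S$.

\begin{corollary}\label{cor:cells}
Let $C$ be a right cell, contained in the two-sided cell $\bc$.
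\begin{enumerate}
\item There is a polyhedral set $U$ with $C=\bc \cap U$.  In particular
$\Reduced (C)$ is the intersection of $\Reduced (\bc )$ with a regular
language.
\item The cell $C$ has finitely many minimal elements for the prefix
order, and finitely many connected components.
\end{enumerate}
By inversion the corresponding statements hold for left cells.
\end{corollary}

\begin{proof}
Let $k=\ba (C)$ and $U=U_{C}$.  Since $C\subset \bc \subset W_{\leq k}$,
part (1) follows from Theorem \ref{thm:lift}(2).

For (2), write $U$ as a finite union of regions of some $\sH_{N}$.  Let
$y\in C$, let $R\subset U$ be its region, and let $x$ be the gate of
$R$.  Any $y'$ between $x$ and $y$ in the prefix order satisfies
$\Inv (x)\subset \Inv (y')\subset \Inv (y)$, and so lies in $R$.  Also
$\ba (y')\leq \ba (y)=k$.  Hence $y'\in U\cap W_{\leq k}=C$.  Thus each
$y\in C$ is joined, by a descending path in $C$, to one of finitely
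many gates.
\end{proof}

\begin{remark}
The tables in Theorem \ref{thm:main} can be found by a terminating
search.  First, $\ba (z)$ is computable.  By P1 and P3 there is exactly
one $x$ with $\deg h_{z,z^{-1},x}=-\deg p_{1,x}$, and this common value
is $\ba (z)$.  Second, by Lemma \ref{lem:local} it is a finite problem
to decide whether a given $h$ is bounded.  So one can run through
$v^{-k}C_{z}+H_{>k}$ until a bounded element appears.  The proof gives
no estimate for $N$.
\end{remark}

\section{$W$-graphs and automata}\label{s:wgraphs}

\subsection{}
For $s\in S$ and $y\in W$, put
\[
M_{s} (y)=\sum_{x\sim_{L}y}h_{s,y,x}\,t_{x}\in A\otimes J.
\]
These expressions give the action of $C_{s}$ on the left cell modules,
and so record the $W$-graphs of the left cells.  For equal parameters,
and for $sy>y$, we have \cite{kl}
\begin{equation}\label{eqn:mu}
C_{s}C_{y}=C_{sy}+\sum_{x<y,\ sx<x}\mu (x,y)\,C_{x},
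\end{equation}
where the \emph{weight} $\mu (x,y)$ is the coefficient of $v^{-1}$ in
$p_{x,y}$.

\begin{definition}
The $W$-graph is \emph{finite state on} a subset $X\subset W$ if there
are a finite set $G\subset W$ and local functions
$m_{s,g}\colon W\rightarrow A$ such that
\[
M_{s} (y)=\sum_{g\in G}m_{s,g} (y)\,t_{gy}
\quad \text{for all $s\in S$, $y\in X$.}
\]
\end{definition}

\begin{theorem}\label{thm:wgraph}
The $W$-graph is finite state on any finite union of right cells with
the same $\ba$-value.  In particular it is finite state on any
two-sided cell containing finitely many right cells.
\end{theorem}

\begin{proof}
Let $X$ be such a union, with $\ba$-value $k$.  Let $D$ be the finite
set of elements $d$ attached to its right cells by \S\ref{ss:facts}(d).
Put
\[
j_{s}=\sum_{d\in D}\ \sum_{z\sim_{L}d}n_{d}\,h_{s,d,z}\,t_{z}.
\]
This is a finite sum, in which every $z$ has $\ba (z)=k$.

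We claim that $M_{s} (y)=j_{s}t_{y}$ for $y\in X$.  If $z\sim_{L}d$ and
$t_{z}t_{y}\neq 0$, then $y\sim_{R}d$ by \S\ref{ss:facts}(c).  So only
the element $d$ in the right cell of $y$ contributes to $j_{s}t_{y}$.
In \S\ref{ss:facts}(e), any $z$ giving a nonzero term satisfies
$z\leq_{L}d$ and $\ba (z)=k$, and hence $z\sim_{L}d$.  Therefore the
claim is \S\ref{ss:facts}(e) with $w=s$.  Now apply Theorem
\ref{thm:main} to each $t_{z}$ occurring in some $j_{s}$.
\end{proof}

\begin{corollary}\label{cor:affine}
Let $W$ be an affine Weyl group.  Then all right cells are polyhedral,
and the $W$-graph is finite state on all of $W$.
\end{corollary}

\begin{proof}
The group $W$ has finitely many right cells
\cite[Theorem 18.2]{lusztig}.  By descending induction on $k$, each
right cell $C=U_{C}\smallsetminus W_{>k}$ with $\ba (C)=k$ is
polyhedral.  Thus $\ba$ is a local function, and we may combine the
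formulas that Theorem \ref{thm:wgraph} provides for its finitely many
values.
\end{proof}

The first assertion recovers the theorem of \cite{gunnells}.  The
second applies, for example, to the left cell of $\widetilde{G}_{2}$
drawn in Figures 1--3 of that paper, and shows that the whole infinite
graph is generated by a finite table.  For the lowest two-sided cell,
boundedness of the weights was proved in \cite{sx}.  Note that
$M_{s} (y)$ omits the edges between different cells.  With these
included the graph need not be locally finite \cite{nonlocal}.

\subsection{}
For the rest of the paper we take equal parameters.  We show that
$W$-graphs of cells in general Coxeter groups are much wilder.  First,
a single left cell can contain the entire $W$-graph of another group,
including its edges between different cells.

\begin{proposition}\label{prop:embed}
Let $(W_{1},S_{1})$ be a Coxeter group of finite rank.  There are a
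Coxeter group $W$ of finite rank with $W_{1}$ as a standard parabolic
subgroup, and an element $x\in W$, such that $W_{1}x$ lies in a single
left cell of $W$ and
\[
h_{s,yx,y'x}=h_{s,y,y'}\quad
\text{for all $s\in S_{1}$ and $y,y'\in W_{1}$.}
\]
\end{proposition}

\begin{proof}
Choose $m\geq 1$ at least as large as the length of every element of
every finite standard parabolic subgroup of $W_{1}$.  Let $W$ be the
free product of $W_{1}$ and $F= (\Z /2)^{m}$, and let $x$ be the
longest element of $F$.  For $y\in W_{1}$ and $g\in F$ we have
$T_{y}T_{g}=T_{yg}$.  Hence $C_{y}C_{x}$ is a bar-invariant element of
$T_{yx}+v^{-1}\Lambda$, and so equals $C_{yx}$.  The formula follows.

By \cite[Theorem 1.5]{hx}, the function $\ba$ is bounded by the maximal
length of an element of a finite standard parabolic subgroup, which for
$W$ is $m$.  Since $C_{x}^{2}= (v+v^{-1})^{m}C_{x}$, we get
$\ba (x)=m$.  As $yx\leq_{L}x$, it follows from \S\ref{ss:facts}(a),(b)
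that $yx\sim_{L}x$.
\end{proof}

\subsection{}
Now we give an explicit example.  Let $W$ be the Coxeter group with
generators
\[
p,\ q,\ r_{1},\dotsc ,r_{6},\ s_{1},\dotsc ,s_{4},
\]
in which the $s_{i}$ commute with each other and all other products of
two distinct generators have infinite order.  This group is
right-angled and virtually free.  Put
\[
y_{n}= (pq)^{n}p,\quad c=s_{1}s_{2}s_{3},\quad x=cs_{4}.
\]
For nonnegative integers $\mathbf{n}= (n_{1},\dotsc ,n_{4})$, put
\[
u=y_{n_{1}}\,r_{1}r_{2}\,y_{n_{2}}\,r_{3}r_{4}\,y_{n_{3}}\,r_{5}r_{6}\,y_{n_{4}},
\qquad w_{\mathbf{n}}=cux.
\]
Let $V_{n}$ be the irreducible representation of $\SO (3)$ of dimension
$2n+1$.

\begin{theorem}\label{thm:counter}
We have
\[
h_{s_{4},w_{\mathbf{n}},x}=\mu (x,w_{\mathbf{n}})
=\dim (V_{n_{1}}\otimes V_{n_{2}}\otimes V_{n_{3}}\otimes V_{n_{4}})^{\SO (3)},
\]
and $w_{\mathbf{n}}\sim_{L}x$ whenever this number is nonzero.  The
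$W$-graph of the left cell of $x$ has unbounded weights, and the
language
\[
\Reduced \bigl(\{w\mid w\sim_{L}x,\ h_{s_{4},w,x}\neq 0\}\bigr)
\]
is not regular.
\end{theorem}

\begin{proof}
Write $[2]=v+v^{-1}$, and let $\tau (h)$ be the coefficient of $T_{1}$
in $h$.  In the infinite dihedral group $\langle p,q\rangle$ we have
\cite[Ch.~7]{lusztig}
\[
C_{y_{m}}C_{y_{n}}=[2]\sum_{j=|m-n|}^{m+n}C_{y_{j}},
\qquad \tau (C_{y_{j}})=v^{-2j-1}.
\]
Apart from the factor $[2]$, this is the Clebsch--Gordan rule for the
$V_{n}$.  Hence a product of $i\geq 1$ elements $C_{y_{n}}$ lies in
$v^{i-1}\Lambda$.  Moreover, if $\delta$ is the dimension in the
statement, then
\begin{equation}\label{eqn:four}
\tau (C_{y_{n_{1}}}C_{y_{n_{2}}}C_{y_{n_{3}}}C_{y_{n_{4}}})
\in \delta v^{2}+v\Z [v^{-1}].
\end{equation}

We first compute $C_{u}$.  Consider the bar-invariant element
\[
B=C_{y_{n_{1}}}C_{r_{1}}C_{r_{2}}\,C_{y_{n_{2}}}C_{r_{3}}C_{r_{4}}\,
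C_{y_{n_{3}}}C_{r_{5}}C_{r_{6}}\,C_{y_{n_{4}}}.
\]
Expand each $C_{r_{i}}$ as $T_{r_{i}}+v^{-1}$.  In each resulting term,
multiply together the dihedral factors not separated by a remaining
$T_{r_{i}}$.  Since the $r_{i}$ are distinct and generate different
free factors of $W$, all further products of standard basis elements
are length-additive.

The term in which no $r_{i}$ is omitted lies in $T_{u}+v^{-1}\Lambda$.
If $j\geq 1$ of the $r_{i}$ are omitted, we pick up a factor $v^{-j}$,
and at most $\lfloor j/2\rfloor$ adjacent pairs of dihedral factors are
merged.  Such a term lies in
$v^{-j+\lfloor j/2\rfloor}\Lambda \subset v^{-1}\Lambda$.  Therefore
$B=C_{u}$.  Only the term with $j=6$ contributes to $\tau (B)$, so by
\eqref{eqn:four},
\begin{equation}\label{eqn:tau}
\tau (C_{u})\in \delta v^{-4}+v^{-5}\Z [v^{-1}].
\end{equation}

Next let $F=\langle s_{1},\dotsc ,s_{4}\rangle$.  We have
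$C_{c}C_{x}=[2]^{3}C_{x}$, and so
\[
C_{c}C_{u}C_{x}=\tau (C_{u})[2]^{3}C_{x}
+\sum_{1\neq u'\leq u}p_{u',u}\,C_{c}T_{u'}C_{x}.
\]
For $1\neq u'\leq u$ and $g,g'\in F$, the product $gu'g'$ is
length-additive and does not lie in $F$.  Hence the sum on the right
lies in $T_{w_{\mathbf{n}}}+v^{-1}\Lambda$, and does not involve
$T_{x}$.  By \eqref{eqn:tau}, the first term lies in
$\delta v^{-1}T_{x}+v^{-2}\Lambda$.  It follows that
$C_{c}C_{u}C_{x}=C_{w_{\mathbf{n}}}$ and that
$\mu (x,w_{\mathbf{n}})=\delta$.

Since $s_{4}x<x$ and $s_{4}w_{\mathbf{n}}>w_{\mathbf{n}}$, equation
\eqref{eqn:mu} gives $h_{s_{4},w_{\mathbf{n}},x}=\delta$.  If
$\delta \neq 0$, then $x\leq_{L}w_{\mathbf{n}}$.  We always have
$w_{\mathbf{n}}\leq_{L}x$, because the product $(cu)x$ is
length-additive.  This proves the first sentence of the theorem.

For $\mathbf{n}= (n,n,n,n)$ we have $\delta =2n+1$, so the weights are
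unbounded.  For $\mathbf{n}= (m,n,0,0)$ we have $\delta \neq 0$ if and
only if $m=n$.  Intersect the language in the statement with the
regular language of all words
\[
s_{1}s_{2}s_{3}\, (pq)^{m}p\,r_{1}r_{2}\, (pq)^{n}p\,r_{3}r_{4}\,p\,
r_{5}r_{6}\,p\,s_{1}s_{2}s_{3}s_{4},\qquad m,n\geq 0.
\]
The result consists of the words with $m=n$, and is not regular by the
pumping lemma.  This completes the proof.
\end{proof}

\begin{remark}
By Theorem \ref{thm:wgraph}, the edges leaving the vertices in any one
right cell are computed by an automaton.  Theorem \ref{thm:counter}
shows that these automata cannot always be combined into one as the
right cell varies.  For the sets $W_{\leq k}$, on the other hand,
Casselman's conjecture predicts that one automaton suffices.  Whenever
$\Reduced (W_{\leq \ba (z)})$ is regular, we can run its automaton
alongside $\sA_{N}$.  This removes the condition on $y$ from Theorem
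\ref{thm:main}, and gives a single machine that computes $t_{z}t_{y}$
for every $y\in W$.
\end{remark}

\end{document}
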